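\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bo}{\mathfrak{b}}
\newcommand{\un}{\mathfrak{u}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\msl}{\mathfrak{sl}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\hgt}{\mathrm{ht}\,}
\newcommand{\tw}{\mathbin{\widetilde\times}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
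\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}
\title[Homology of fusion products]
{Homology of fusion products and restricted Kostka polynomials in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the homological realization of restricted Kostka polynomials from
$\msl_2$ to all fusion products of Kirillov--Reshetikhin modules over any
simple Lie algebra, with a sharp bound on the levels of the factors. We then
show that there is no such extension to fusion products of arbitrary
irreducible modules. For $\msl_4$ the graded character of such a product can
depend on the evaluation parameters, which disproves a conjecture of Feigin and
Loktev. For $\msl_5$ the higher homology can be nonzero.
\end{abstract}
\maketitle

\section*{Introduction}
Let $\g$ be a simple complex Lie algebra with highest root $\theta$ and dual
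Coxeter number $h^\vee$, and let $\g[t]=\g\T\C[t]$. Let $\pi_\lambda$ be the
irreducible $\g$-module with highest weight $\lambda$, and let $L_{\nu,k}$ be
the irreducible integrable $\widehat\g$-module of level $k\ge1$ with highest
weight $\nu$. For a finite-dimensional graded $\g[t]$-module $V$ set
$$
H^{(k)}_p(V,\nu)=H_p(\g[t],\g;V\T L_{\nu,k}^*),\qquad
K^{(k)}_{\nu,V}(q)=\ch_q H^{(k)}_0(V,\nu).
$$
B.~Feigin and E.~Feigin \cite{FF} proved that if $\g=\msl_2$ and $V$ is a fusion
product of irreducible modules of highest weights at most $k$, then
$K^{(k)}_{\nu,V}(q)$ is the restricted Kostka polynomial and
\begin{equation}\label{van}
H^{(k)}_p(V,\nu)=0\quad\text{for all $p>0$ and all $\nu$}.
\end{equation}
For general $\g$ they proposed to take $K^{(k)}_{\nu,V}(q)$ with
$V=\pi_{\lambda_1}*\cdots*\pi_{\lambda_n}$ as the definition of restricted
Kostka polynomials. This relies on the conjecture of Feigin and Loktev \cite{FL}
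that $V$ does not depend on the evaluation parameters.

Our first result concerns the Kirillov--Reshetikhin (KR) modules $W_{a,m}$.
Let $(\theta,\theta)=2$ and $r_a=2/(\al_a,\al_a)$, and call $m/r_a$ the level of
$W_{a,m}$. We prove (Theorem \ref{main}) that for every $\g$
\begin{equation}\label{KR}
\text{\eqref{van} holds for } V=W_{a_1,m_1}*\cdots*W_{a_n,m_n}
\quad\text{if all } m_j/r_{a_j}<k+h^\vee .
\end{equation}
The bound is sharp: \eqref{van} fails for each KR module of level $k+h^\vee$.
It follows that $K^{(k)}_{\nu,V}(q)$ is given by the alternating sum formula and
is a $q$-analogue of the Verlinde multiplicity. For $\msl_N$ and levels at most
$k$ it is the polynomial of Schilling and Warnaar \cite{SW}, as conjectured in
\cite{FF}.

Several cases of \eqref{van} were known. Teleman \cite{Te} proved the ungraded
statement for tensor products of evaluation modules at distinct points. Kato and
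Loktev \cite{KL} proved it for local Weyl modules, which is the case $m_j=1$. In
types $ADE$, Naoi \cite{Na} constructed fusion products of KR modules by Joseph
functors and Kato \cite{Ka} proved Ext-orthogonality for Demazure modules of any
level; together these results cover levels at most $k$. Both treat only
simply-laced $\g$ among untwisted current algebras, and Naoi's construction
starts from the identification of a KR module of integral level with a Demazure
module. We treat all types and all levels at once, by realizing the dual of
$W_{a,m}$ as the sections of a $\Q$-Cartier Weil divisor on an affine Schubert
variety. (For fusion products and Schubert varieties see \cite{FF2,DFF}.)

We now turn to arbitrary irreducible modules. The full analogue of the theorem
of \cite{FF} would say that for $V=\pi_{\lambda_1}*\cdots*\pi_{\lambda_n}$ with
$(\lambda_i,\theta)\le k$ the polynomials $K^{(k)}_{\nu,V}(q)$ depend only on the
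weights and that \eqref{van} holds. We show that both assertions are false.
Namely, the graded character of the $\msl_4[t]$-module
\begin{equation}\label{ex}
\pi_{\om_1}^{*2}*\pi_{\om_3}^{*2}*\pi_{2\om_1+\om_2}^{*2}*
\pi_{\om_2+2\om_3}^{*2}*\pi_{2\om_1+4\om_2+2\om_3}^{*56}
\end{equation}
depends on the evaluation parameters (Theorem \ref{dep}). This disproves the
Feigin--Loktev conjecture, which is listed as open in \cite{KhM}. Further, for
$\msl_N$, $N\ge5$, there are weights for which, whatever the parameters,
\eqref{van} fails at some level $k\ge\max(\lambda_i,\theta)$
(Theorem \ref{nonvan}). In both examples many factors of large weight are used to
reduce the fusion filtration to a problem about commuting variables. The link
between fusion products and the PBW filtration that underlies this reduction is
known (see \cite{Fo}).

Two questions remain open. Our examples do not cover algebras of small rank, such
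as $\msl_3$. They also do not decide whether the total dimension of
$H_0^{(k)}(V,\nu)$ is the Verlinde number for all irreducible factors of level at
most $k$ (see \cite{FL,FJKLM}).

The plan of the paper is the following.

In Section 1, we fix notation and state the results that we use.

In Section 2, we prove \eqref{KR} and its sharpness.

In Section 3, we deduce the alternating sum formula.

Section 4 describes fusion products with many large factors.

In Section 5, we study the module \eqref{ex}.

In Section 6, we construct nonzero higher homology.

\section{Preliminaries}
\subsection{Fusion products}
Let $\g=\n\oplus\bo$, where $\bo\supset\h$ is a Borel subalgebra and $\n$ is
spanned by root vectors $f_\ga$ of weight $-\ga$, $\ga>0$. We write $\al_a$,
$\om_a$, $\om_a^\vee$ for the simple roots, fundamental weights and fundamental
coweights, and $f_a=f_{\al_a}$.

Let $V_1,\ldots,V_n$ be finite-dimensional graded $\g[t]$-modules with cyclic
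vectors $v_i$, and let $z_1,\ldots,z_n\in\C$ be distinct. Let $V_i(z_i)$ be the
pullback of $V_i$ under $t\mapsto t+z_i$. The module $\bigotimes V_i(z_i)$ is
generated by $v=\bigotimes v_i$ and is filtered by $F_s=U(\g[t])_{\le s}\,v$,
where we use the degree in $t$. The fusion product $V_1*\cdots*V_n$ is the
associated graded module \cite{FL}. It does not change if we permute the pairs
$(V_i,z_i)$ or add a constant to all $z_i$. For us $v_i$ is always the highest
weight vector.

The KR module $W_{a,m}$, $m\ge1$, is generated by a vector $v$ of weight $m\om_a$
with the relations
$$
[\bo,\bo][t]\,v=(\h\T t\C[t])v=0,\qquad f_bv=0\ (b\ne a),\qquad
f_a^{m+1}v=(f_a\T t)v=0 .
$$
It is graded and finite-dimensional (see \cite{CM,Na}). For $\msl_N$ it is
$\pi_{m\om_a}$.

\subsection{The Weyl group and the BGG resolution}
Let $P_k$ be the set of dominant weights $\nu$ with $(\nu,\theta)\le k$. Let
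$w\cdot\nu$ be the shifted action of the affine Weyl group at level $k$. For
$\nu\in P_k$ the weight $w\cdot\nu$ is dominant exactly for $w$ in the set $W^0$
of minimal coset representatives modulo the finite Weyl group. The restricted
dual $L_{\nu,k}^*$ is generated over $\g[t]$ by $\pi_\nu^*$, which we put in
degree $0$. It has a resolution by lowest weight parabolic Verma modules (see
\cite{GL}, \cite[Chapter 9]{Ku}):
\begin{equation}\label{BGG}
0\gets L_{\nu,k}^*\gets M_0\gets M_1\gets\cdots,\qquad
M_p\simeq\bigoplus_{w\in W^0,\ l(w)=p}U(\g\T t\C[t])\T\pi_{w\cdot\nu}^* .
\end{equation}
The generators of the summand $w$ have degree
$$d(w)=\frac{|w\cdot\nu+\rho|^2-|\nu+\rho|^2}{2(k+h^\vee)}.$$
Hence $H_*^{(k)}(V,\nu)$ is the homology of the complex of coinvariants
\begin{equation}\label{cx}
(V\T M_p)_{\g[t]}=\bigoplus_{w\in W^0,\ l(w)=p}(V\T\pi^*_{w\cdot\nu})_\g .
\end{equation}
Let $K_{\nu,V}(q)$ be the graded multiplicity of $\pi_\nu$ in $V$. If $k$ is
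large compared with $\nu$ and the weights of $V$, only $w=e$ contributes, and
$K^{(k)}_{\nu,V}(q)=K_{\nu,V}(q)$.

\subsection{Affine Schubert varieties}
We refer to \cite{Ku,Zh} for the facts below. Let $G$ be a connected reductive
group with connected centre whose derived group $G'$ is simply connected with Lie
algebra $\g$. Then $\om_a^\vee$ and $\om_a$ lift to a cocharacter and a character
of the maximal torus of $G$; we fix such lifts. Let $\Gr=G((t))/G[[t]]$ with the
reduced structure, and let $\cL$ be the ample generator of the Picard group of
each component.

For a dominant cocharacter $\mu$ let $O_\mu=G'[[t]]\,t^{-\mu}\subset\Gr$ and let
$S_\mu$ be its closure. It is a normal $G[[t]]$-stable projective variety of
dimension $2\rho(\mu)$ with rational singularities, and $S_\mu\setminus O_\mu$
has codimension at least $2$. The stabilizer of $t^{-\mu}$ in $G'[[t]]$ is
connected, and its Lie algebra is the completion of
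$$
\mathfrak{k}_\mu=\bo[t]\oplus\bigoplus_{\ga>0}f_\ga\T t^{\ga(\mu)}\C[t].
$$
The fibre of $\cL^{-1}$ at $t^{-\mu}$ has $\h$-weight $(\mu,\cdot)$, which is
$r_a\om_a$ for $\mu=\om_a^\vee$. The fibre of the canonical bundle has weight
$\sum_{\ga>0}\ga(\mu)\ga=h^\vee(\mu,\cdot)$. So the canonical sheaf of $S_\mu$
is $\cL^{-h^\vee}$.

The twisted product $X=S_{\mu_1}\tw\cdots\tw S_{\mu_n}$ consists of chains
$(x_1,\ldots,x_n)$ in $\Gr$ in which $x_j$ has relative position at most $\mu_j$
to $x_{j-1}$; here $x_0$ is the base point. Locally it is the product of the
$S_{\mu_j}$, and $x_n$ maps it birationally onto $S_{\mu_1+\cdots+\mu_n}$. Any
$G[[t]]$-equivariant sheaves on the factors have a twisted product on $X$.
Changing an equivariant structure by a character of $G[[t]]$ does not change the
underlying sheaf on $X$, since the reduced affine Grassmannian of the torus
$G/G'$ is discrete. Let $A_j$ be the divisor class of $x_j^*\cL$, and $A_0=0$.
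The bundle $\cL$ on the $j$-th factor gives the class $A_j-A_{j-1}$. Therefore
\begin{equation}\label{can}
K_X=-h^\vee A_n,\qquad\text{all $A_j$ are nef, and $A_n$ is big.}
\end{equation}

Rational singularities with Cartier canonical class are canonical
\cite[Corollary 5.24]{KoM}. So the Kawamata--Viehweg theorem
\cite[Theorem 1-2-5, Remark 1-2-6]{KMM} applies in the following form.

\begin{theo}\label{KV}
Let $X$ be a projective variety with rational singularities and Cartier canonical
class, and let $D$ be a $\Q$-Cartier Weil divisor such that $D-K_X$ is nef and
big. Then $H^p(X,\mathcal{O}(D))=0$ for $p>0$.
\end{theo}

\section{Homological realization for Kirillov--Reshetikhin modules}
In this section, we prove \eqref{KR}. We first pass from Lie algebra homology to
sheaf cohomology. A finite-dimensional graded $\g[t]$-module $V$ defines a vector
bundle $\mathcal{V}$ on the neutral component of $\Gr$. Set
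$$
E_p(V)=\varinjlim_\mu H^p(S_\mu,\cL^k\T\mathcal{V}^*)^*,
$$
where $\mu$ runs over the dominant elements of the coroot lattice. The following
lemma is essentially known (compare \cite{Te} and \cite[Chapter 8]{Ku}).

\begin{lem}\label{sheaf}
$E_p(V)$ is a finite direct sum of modules $L_{\nu,k}$, and the multiplicity of
$L_{\nu,k}$ is $\dim H_p^{(k)}(V,\nu)$.
\end{lem}
\begin{proof}
Let $\cB$ be the Borel subgroup of the affine Kac--Moody group, let $X_w$ be the
Schubert varieties of its flag variety, and let $L=L_{\nu,k}$. For a
$\cB$-module $N$ of level $k$ put
$$h_p(N)=H_p(\bo+\g\T t\C[t],\h;N\T L^*).$$
This functor commutes with direct limits. For $V$, with the centre acting by $k$,
it gives $H_p^{(k)}(V,\nu)$. If $\dim N<\infty$, its graded components are dual
to the rational cohomology groups $H^p(\cB,N^*\T L)$, taken with all shifts of
degree.

Let $\mathcal{N}$ be the bundle defined by $N$. The module $L$ integrates to each
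minimal parabolic subgroup $\mathcal{P}\supset\cB$. Frobenius reciprocity and the
tensor identity give
$$
R\Gamma(\cB,N^*\T L)=
R\Gamma(\mathcal{P},R\Gamma(\mathcal{P}/\cB,\mathcal{N}^*)\T L),
$$
and on $\mathcal{P}$-modules the cohomology of $\mathcal{P}$ and of $\cB$ agree.
We iterate this along a reduced word of $w$. Since $X_w$ has rational
singularities, restriction to the base point gives an isomorphism
$$
R\Gamma(\cB,R\Gamma(X_w,\mathcal{N}^*)\T L)\to R\Gamma(\cB,N^*\T L).
$$
Dualizing and taking the limit over $w$, we get a spectral sequence
$$
h_r(E_p(N))\Rightarrow h_{r+p}(N),\qquad
E_p(N)=\varinjlim H^p(X_w,\mathcal{N}^*)^* .
$$
For $N=V$ this $E_p$ is the one defined above, because the preimage of $S_\mu$ in
the flag variety is a fibration in flag varieties of $G'$.

The spaces $E_p(N)$ are integrable $\widehat\g$-modules. By the Borel--Weil--Bott
theorem of Kumar and Mathieu, complete reducibility and induction on $\dim N$,
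they are finite direct sums of irreducible highest weight modules of level $k$
(see \cite[Chapter 8]{Ku}). For $N=\C_\Lambda$ with $\Lambda$ dominant,
$E_0(N)=L(\Lambda)$ and the other $E_p(N)$ vanish, so
$h_r(L(\Lambda))=h_r(\C_\Lambda)$. By \cite{GL} this space is one-dimensional if
$r=0$ and $L(\Lambda)$ is $L$ up to a shift of degree, and is zero otherwise.
Thus the spectral sequence degenerates, and the lemma follows.
\end{proof}

We say that a $G[[t]]$-equivariant reflexive sheaf of rank one on $S_\mu$ has
slope $s$ if its $r$-th reflexive power is $\cL^{rs}$ for some $r>0$. Let
$\mu=\om_a^\vee$. The weight $m\om_a$ is a character of the stabilizer of
$t^{-\mu}$. Take the equivariant line bundle on $O_\mu$ with fibre
$\C_{-m\om_a}$ at this point, and let $\cF_{a,m}$ be its direct image on
$S_\mu$.

\begin{lem}\label{sect}
The sheaf $\cF_{a,m}$ is reflexive of slope $m/r_a$, and
$H^0(S_\mu,\cF_{a,m})^*\simeq W_{a,m}$. The cyclic vector is the evaluation at
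$t^{-\mu}$.
\end{lem}
\begin{proof}
The boundary of $O_\mu$ has codimension at least $2$, and on $O_\mu$ the $r_a$-th
power of our bundle is $\cL^m$. This gives the first claim. By Frobenius
reciprocity, $H^0(O_\mu,\cF_{a,m})^*$ is the universal finite-dimensional
rational $G'[[t]]$-module with a vector on which $\mathfrak{k}_\mu$ acts by
$m\om_a$. The algebra $\mathfrak{k}_\mu$ is generated by $\bo[t]$, $f_a\T t$ and
the $f_b$, $b\ne a$, and the relation $f_a^{m+1}v=0$ is automatic in finite
dimension. So $W_{a,m}$ has the same universal property.
\end{proof}

\begin{lem}\label{nef}
Let $\cF$ be the twisted product on $X=S_{\mu_1}\tw\cdots\tw S_{\mu_n}$ of sheaves
of slopes $s_1\ge\cdots\ge s_n\ge0$. Then $H^p(X,\cF)=0$ for $p>0$.
\end{lem}
\begin{proof}
Locally $\cF$ is an external product of reflexive sheaves. So
$\cF=\mathcal{O}(D)$ for a Weil divisor $D$ which is $\Q$-linearly equivalent to
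$\sum s_j(A_j-A_{j-1})$. By \eqref{can},
$$
D-K_X\sim_\Q\sum_{j<n}(s_j-s_{j+1})A_j+(s_n+h^\vee)A_n
$$
is nef and big. Apply Theorem \ref{KV}.
\end{proof}

Now let $V=W_{a_1,m_1}*\cdots*W_{a_n,m_n}$, with any evaluation parameters. Put
$\mu_j=\om_{a_j}^\vee$ and $s_j=m_j/r_{a_j}$, and order the factors so that
$s_1\ge\cdots\ge s_n$. Let $\cF$ be the twisted product of the sheaves
$\cF_{a_j,m_j}$ on $X=S_{\mu_1}\tw\cdots\tw S_{\mu_n}$.

\begin{prop}\label{fus}
$V\simeq H^0(X,\cF)^*$ as $\g[t]$-modules.
\end{prop}
\begin{proof}
Consider the Beilinson--Drinfeld convolution family $\mathcal{X}\to\mathbb{A}^1$.
Its fibre over $\ve$ consists of chains of modifications of the trivial
$G$-bundle on the $t$-line, the $j$-th one being of type at most $\mu_j$ at
$t=\ve z_j$. Locally $\mathcal{X}$ is the product of $\mathbb{A}^1$ and the
$S_{\mu_j}$, so the twisted product $\widetilde\cF$ of the $\cF_{a_j,m_j}$ is flat
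over $\mathbb{A}^1$. The group $G[t]$ acts along the fibres, and $\C^*$ acts by
dilating $t$ and $\ve$. Over $\ve=0$ we have $(X,\cF)$. Over $\ve=1$ we have
$\prod S_{\mu_j}$ with the external product of the sheaves.

By Lemma \ref{nef} the higher cohomology vanishes over $\ve=0$. By semicontinuity
and dilation it vanishes over every $\ve$. Hence the $\C[\ve]$-dual $R$ of
$H^0(\mathcal{X},\widetilde\cF)$ is a graded free $\C[\ve]$-module with an action
of $\g[t]$, and by Lemma \ref{sect}
$$
R/\ve R=H^0(X,\cF)^*,\qquad R/(\ve-1)R=\bigotimes W_{a_j,m_j}(z_j).
$$

The modifications by $(t-\ve z_j)^{-\mu_j}$ form a dilation-invariant section of
$\mathcal{X}$, along which $\widetilde\cF$ is invertible. Evaluation along it is
a homogeneous element $\mathbf{v}\in R$, which we put in degree $0$. At $\ve=1$
it is the product of the cyclic vectors. At $\ve=0$ the section meets $X$ in the
point over $t^{-\mu_1-\cdots-\mu_n}$, whose $G'[[t]]$-orbit is dense. A section
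of $\cF$ vanishing on this orbit is zero, so $\mathbf{v}$ generates $R/\ve R$.
The graded Nakayama lemma gives $R=\C[\ve]\,U(\g[t])\mathbf{v}$. Thus setting
$\ve=1$ identifies $\ve R_{s-1}\subset R_s$ with $F_{s-1}\subset F_s$, and
$R/\ve R=V$.
\end{proof}

In particular $V$ does not depend on the parameters, which is known from
\cite{AK,DK}. We can now prove the main result of this section.

\begin{theo}\label{main}
Let $\g$ be any simple Lie algebra, $V=W_{a_1,m_1}*\cdots*W_{a_n,m_n}$ and
$s=\max m_j/r_{a_j}$.
\begin{enumerate}
\item[a)] If $s\le k$, then $H_p^{(k)}(V,\nu)=0$ for all $p>0$ and $\nu\in P_k$.
\item[b)] If $k<s<k+h^\vee$, then $H_p^{(k)}(V,\nu)=0$ for all $p\ge0$ and
$\nu\in P_k$.
\item[c)] If $V=W_{a,m}$ and $s=k+h^\vee$, then $H_p^{(k)}(V,\nu)\ne0$ for
$p=2\rho(\om_a^\vee)$ and some $\nu\in P_k$.
\end{enumerate}
\end{theo}
\begin{proof}
Let $Y$ be the ind-variety of chains $(x_0,x_1,\ldots,x_n)$ as in $X$, but with
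$x_0$ arbitrary in the neutral component of $\Gr$. It is the union of the
varieties $S_\mu\tw X$. Let $\mathcal{G}$ be the twisted product of $\cL^k$ and
$\cF$ on $Y$. By Lemma \ref{nef}, Proposition \ref{fus} and the Leray spectral
sequence,
\begin{equation}\label{ler}
H^p(S_\mu,\cL^k\T\mathcal{V}^*)=H^p(S_\mu\tw X,\mathcal{G}).
\end{equation}

a) The slopes $k,s_1,\ldots,s_n$ do not increase. By Lemma \ref{nef} the space
\eqref{ler} is zero for $p>0$. Apply Lemma \ref{sheaf}.

b) Let $\phi$ be the map on $Y$ that forgets $x_0$. It is a locally trivial
fibration with fibre $S=S_{-w_0\mu_1}$. The preimages under $\phi$ of projective
subvarieties form an exhaustion of $Y$ cofinal with the $S_\mu\tw X$, so they also
compute $E_p(V)$. Locally on the base, $\mathcal{G}$ is the external product of a
sheaf on the base and a reflexive sheaf $\mathcal{O}(D)$ on $S$. To find $D$,
note that $\mathcal{G}$ has class
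$$(k-s_1)\,x_0^*\cL+(s_1-s_2)\,x_1^*\cL+\cdots+s_n\,x_n^*\cL,$$
and that $x_1,\ldots,x_n$ are constant on the fibre. So $D\sim_\Q(k-s)\cL$. Since
$k-s<0$, we have $H^0(S,\mathcal{O}(D))=0$. Since $k-s+h^\vee>0$, the divisor
$D-K_S$ is ample, and the higher cohomology vanishes by Theorem \ref{KV}. Hence
$R\phi_*\mathcal{G}=0$ and all $E_p(V)$ are zero.

c) Now $\cF=\cL^{k+h^\vee}$, and $\mathcal{G}$ has class
$k\,x_1^*\cL-h^\vee(x_0^*\cL-x_1^*\cL)$. The second term is the relative canonical
class of $\phi$. Serre duality on the fibres gives
$R\phi_*\mathcal{G}=\cL^k[-p]$ with $p=\dim S=2\rho(\om_a^\vee)$. Hence
$E_p(V)\ne0$ by the Borel--Weil theorem.
\end{proof}

\begin{rem}
For $\g=\msl_2$ parts a), b) and c) are contained in \cite[Section 2]{FF}.
\end{rem}

\section{The alternating sum formula}
In this section, $V$ is a fusion product of KR modules of levels less than
$k+h^\vee$. The polynomials $K_{\nu,V}(q)$ are given by the fermionic formula
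(see \cite{AK,DK}).

\begin{cor}\label{alt}
For $\nu\in P_k$ we have
\begin{equation}\label{asf}
K^{(k)}_{\nu,V}(q)=\sum_{w\in W^0}(-1)^{l(w)}q^{d(w)}K_{w\cdot\nu,V}(q).
\end{equation}
In particular, the right-hand side has nonnegative coefficients, and
$K^{(k)}_{\nu,V}(1)$ is the coefficient of $[\nu]$ in the image of $V$ in the
level $k$ Verlinde algebra.
\end{cor}
\begin{proof}
By Theorem \ref{main} the left-hand side is the Euler characteristic of the
complex \eqref{cx}. At $q=1$ the right-hand side is the Kac--Walton formula.
\end{proof}

Let $\g=\msl_N$, and let all $m_j\le k$. Let $R$ be the sequence of rectangles
$R_j=(m_j^{a_j})$, and $\|R\|=\sum_{i<j}|R_i\cap R_j|$. By \cite{KSS} the
fermionic formula gives $K_{\nu,V}(q)=q^{\|R\|}K_{\nu R}(q^{-1})$, where
$K_{\nu R}$ is the generalized Kostka polynomial. Schilling and Shimozono
\cite{SS} expressed the level-restricted polynomials $K^k_{\nu R}$ of \cite{SW}
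through the $K_{\nu R}$ by the same alternating sum. We obtain
$$K^{(k)}_{\nu,V}(q)=q^{\|R\|}K^k_{\nu R}(q^{-1}).$$

\begin{rem}
For $n=1$ we see that the image of $W_{a,m}$ in the Verlinde algebra has
nonnegative coefficients if $m\le r_ak$, and is zero if
$r_ak<m<r_a(k+h^\vee)$. For classical $\g$ results of this kind are due to Lee
\cite{Le}.
\end{rem}

\section{Fusion products with large factors}
In this section, $V$ is a fusion product of irreducible modules
$\pi_{\lambda_i}$, and $\lambda=\sum\lambda_i$. Fix $\be=\sum\be_a\al_a$ with
integers $\be_a\ge0$. We say that a statement holds up to depth $\be$ if it holds
in all weights $\lambda-\be'$ with $0\le\be'\le\be$.

For each $i$ choose a set $I_i$ of nodes such that
$$\lambda_i(\al_a^\vee)\ge\be_a\quad\text{for } a\in I_i.$$
Let $\n_i\subset\n$ be generated by the $f_a$ with $a\notin I_i$. Put
$B_i=U(\n_i)v_i\subset\pi_{\lambda_i}$ and $B=\bigotimes B_i$. For a positive root
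$\ga$ set
$$Z_\ga(t)=\prod_{i:\ f_\ga\notin\n_i}(t-z_i),\qquad d_\ga=\deg Z_\ga .$$
The algebra
$$\n_Z=\{x\in\n[t]:\ x(z_i)\in\n_i\text{ for all }i\}
=\bigoplus_{\ga>0}f_\ga\T Z_\ga\C[t]$$
acts on $B$ with cyclic vector $v$. Let $F_sB=U(\n_Z)_{\le s}\,v$. There is a
natural map $\gr B\to V$, and it commutes with $f_\ga\T t^j$ for $j\ge d_\ga$.
Order the remaining elements $f_\ga\T t^j$, $0\le j<d_\ga$, in any way, and let
$C\subset U(\n[t])$ be the span of the ordered monomials in them.

\begin{lem}\label{ind}
Up to depth $\be$ the map $C\T\gr B\to V$ is an isomorphism of graded spaces.
\end{lem}
\begin{proof}
As an $\n$-module, $\pi_{\lambda_i}$ is defined by the relations
$f_a^{\lambda_i(\al_a^\vee)+1}v_i=0$. Those with $a\notin I_i$ define
$U(\n)\T_{U(\n_i)}B_i$. The others have no effect up to depth $\be$. The
evaluation map $\n[t]\to\bigoplus_i\n$ is onto, and $\n_Z$ is the preimage of
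$\bigoplus\n_i$. Hence
$$C\T B=U(\n[t])\T_{U(\n_Z)}B\to\bigotimes\pi_{\lambda_i}(z_i)$$
is bijective up to depth $\be$. The elements $f_\ga\T t^j$ ($j<d_\ga$) and
$f_\ga\T Z_\ga t^j$ ($j\ge0$) form a basis of $\n[t]$ compatible with the
filtration by degree. By the PBW theorem,
$U(\n[t])_{\le s}=\bigoplus_jC_j\,U(\n_Z)_{\le s-j}$. Since $\bo[t]$ acts on $v$
by scalars, $F_s=U(\n[t])_{\le s}\,v=\sum_jC_j\,F_{s-j}B$.
\end{proof}

We now assume that there are $n$ main factors and $n'$ auxiliary ones, of the
following kind.

For a main factor, $B_i$ is the $\ell_i$-th symmetric power of the vector
representation, or of its dual, of one type $A$ component of the Levi subalgebra
with nodes outside $I_i$. Let $R_i$ be the set of roots $\ga$ with
$f_\ga\in\n_i$ and $f_\ga v_i\ne0$. Then $B_i$ is the ring of polynomials in
variables $x_{\ga,i}$, $\ga\in R_i$, modulo the monomials of degree greater than
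$\ell_i$. We normalize the variables so that $Z_\ga(z_i)f_\ga$ acts as
multiplication by $x_{\ga,i}$. The other root vectors of $\n_i$ act by
derivations which preserve the degree.

The auxiliary factors have a common set $I_i=I$, and their weights vanish on the
nodes outside $I$, so that $B_i=\C$. Let $J$ be the set of positive roots that
involve a node of $I$. We assume that $R_i\subset J$ for all main $i$.

For $\bc=(c_\ga)_{\ga\in J}$ let $B[\bc]\subset B$ be spanned by the monomials of
degree $c_\ga$ in the variables with first index $\ga$. Put
$$D(\bc)=\sum c_\ga d_\ga,\qquad
X_{\ga,l}=\sum_{i:\ \ga\in R_i}z_i^l\,x_{\ga,i}.$$
Let $\Phi_jB[\bc]\subset B[\bc]$ be spanned by the products of the $X_{\ga,l}$ in
which the sum of the second indices is at most $j$.

\begin{lem}\label{ab}
If $n'\ge(n-1)\,\hgt\be$, then up to depth $\be$
$$F_sB=\bigoplus_\bc\Phi_{s-D(\bc)}B[\bc].$$
\end{lem}
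\begin{proof}
Denote the right-hand side by $F'_s$, and let $B^r$ be the sum of the $B[\bc]$
with $\sum c_\ga=r$. Only $r\le\hgt\be$ occurs. For $\ga\in J$ exactly
$d_\ga-n'$ main factors have $f_\ga\notin\n_i$, so at most $n+n'-d_\ga$ of them
have $\ga\in R_i$. By the Vandermonde determinant, $x_{\ga,i}$ is a combination
of the $X_{\ga,l}$ with $d_\ga+l\le n'+n-1$. Therefore
\begin{equation}\label{gap}
B^r\subset F'_{r(n'+n-1)}\subset F'_{(r+1)n'} .
\end{equation}
The operators $f_\ga\T Z_\ga t^l$ with $\ga\notin J$ kill $v$. So by the PBW
theorem $F_sB$ is spanned by the vectors
$$(f_{\ga_1}\T Z_{\ga_1}t^{l_1})\cdots(f_{\ga_r}\T Z_{\ga_r}t^{l_r})v,\qquad
\ga_1,\ldots,\ga_r\in J,\quad \sum(d_{\ga_j}+l_j)\le s.$$
Here $rn'\le s$. Such a vector differs from $X_{\ga_1,l_1}\cdots X_{\ga_r,l_r}$ by
an element of $B^0+\cdots+B^{r-1}$, and this element lies in $F'_s$ by
\eqref{gap}. Hence $F_sB\subset F'_s$. The same observation gives
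$F'_s\cap B^r\subset F_sB$ by induction on $r$.
\end{proof}

In the examples we write $ij$ for the root $\al_i+\cdots+\al_{j-1}$. Nodes that
do not occur in $\be$ are included in every $I_i$ without mention.

\section{Dependence on the evaluation parameters}
In this section, $\g$ contains a Dynkin subdiagram of type $A_3$, with nodes
$1,2,3$. Consider the roots
$$\ga_1=13,\quad\ga_2=14,\quad\ga_3=24,\quad\ga_4=23,$$
with indices taken modulo $4$, and let $\be=\sum\ga_e=2\al_1+4\al_2+2\al_3$. We
take $n=8$ main factors, two of each of the following types.
$$
\begin{array}{c|c|c|c}
e&\lambda_i&I_i&R_i\\ \hline
1&\om_1&\emptyset&12,\ 13,\ 14\\
2&\om_3&\emptyset&14,\ 24,\ 34\\
3&2\om_1+\om_2&\{1\}&23,\ 24\\
4&\om_2+2\om_3&\{3\}&13,\ 23
\end{array}
$$
All $\ell_i$ are equal to $1$. We add $n'=56$ auxiliary factors of weight
$2\om_1+4\om_2+2\om_3$ with $I=\{1,2,3\}$. Thus $V$ is the module \eqref{ex}, and
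Lemma \ref{ab} applies.

Let $T_e\subset\C$ be the pair of evaluation points of type $e$, and let
$Q_e(t)=\prod_{z\in T_e}(t-z)$. Let $\bc$ be equal to $1$ on
$\ga_1,\ldots,\ga_4$ and to $0$ elsewhere. Denote by $\mathcal{I}(z)$ the space
of polynomials $P(y_1,\ldots,y_4)$ of total degree at most $5$ and of degree at
most $3$ in each variable that vanish on the eight planes
$$y_e=y_{e+1}=u,\qquad u\in T_e,\quad e=1,\ldots,4.$$

\begin{lem}\label{dual}
The codimension of $\Phi_6B[\bc]$ in $B[\bc]$ is $\dim\mathcal{I}(z)$.
\end{lem}
\begin{proof}
For type $e$ the set $R_i$ contains $\ga_e$ and $\ga_{e+1}$ and neither of the
other two roots. So the nonzero monomials of $B[\bc]$ are indexed by
$$\Omega=\{y\in\Gamma:\ y_e\ne y_{e+1}\text{ for all }e\},\qquad
\Gamma=\prod_e(T_{e-1}\cup T_e),$$
where $y_e$ is the point of the factor that carries $\ga_e$. We identify $B[\bc]$
with the functions on $\Omega$. Then $\prod X_{\ga_e,l_e}$ is the function
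$\prod y_e^{l_e}$, and $\Phi_6B[\bc]$ consists of the restrictions of polynomials
of degree at most $6$.

Each function on $\Gamma$ is given by a unique reduced polynomial, that is, one of
degree at most $3$ in each variable. Reduction does not raise the total degree.
The pairing
$$\langle P,P'\rangle=\sum_{y\in\Gamma}
\frac{P(y)P'(y)}{\prod_e(Q_{e-1}Q_e)'(y_e)}$$
is nondegenerate. By Lagrange interpolation it is the coefficient of
$(y_1y_2y_3y_4)^3$ in the reduction of $PP'$, so it vanishes if
$\deg P+\deg P'\le11$. The spaces of reduced polynomials of degree at most $5$ and
at most $6$ have complementary dimensions. Hence each is the annihilator of the
other. The annihilator of $\Phi_6B[\bc]$ therefore consists of the reduced
polynomials of degree at most $5$ that vanish on $\Gamma\setminus\Omega$. This set
is the union of eight $4\times4$ grids, one in each of our planes. A reduced
polynomial vanishes on such a grid exactly when it vanishes on the plane.
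\end{proof}

\begin{lem}\label{jump}
Let $z^0$ be any choice of the parameters with $T_e=\{e,-e\}$ for $e=1,2,3,4$.
Then $\dim\mathcal{I}(z^0)>\dim\mathcal{I}(z)$ for generic $z$.
\end{lem}
\begin{proof}
For $P\in\mathcal{I}(z)$ put $P_e(t)=(\partial P/\partial y_e)(t,t,t,t)$. Let
$\mathcal{I}'(z)\subset\mathcal{I}(z)$ be the subspace where all $P_e$ vanish.

The polynomial $P(t,t,t,t)$ has eight roots, so it is zero, and $\sum P_e=0$. The
planes of types $e+1$ and $e+2$ contain the direction of $y_e$. So $P_e$ vanishes
on $T_{e+1}\cup T_{e+2}$. Since $\deg P_e\le4$, it is a constant multiple of
$Q_{e+1}Q_{e+2}$. The four products $Q_{e+1}Q_{e+2}$ are linearly independent for
generic $z$. Indeed, independence is an open condition on quadruples of
polynomials of degree at most $2$, it is invariant under scaling each of them, and
it holds for $(1,1,t,t^2)$. Thus $\mathcal{I}(z)=\mathcal{I}'(z)$ for generic $z$.

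Now consider
$$P=\sum_{e=1}^4(y_{e+1}-y_e)\prod_{j\ne e}(y_jy_{j+1}-j^2),$$
where $j$ runs over $1,2,3,4$. On the plane $y_e=y_{e+1}=\pm e$ both
$y_{e+1}-y_e$ and $y_ey_{e+1}-e^2$ vanish, and each summand contains one of them.
The degree of $P$ in each variable is at most $2$. Its component of degree $7$ is
$$(y_1y_2y_3y_4)^2\sum_e(y_e^{-1}-y_{e+1}^{-1})=0,$$
and $P$ is odd, so $\deg P\le5$. Hence $P\in\mathcal{I}(z^0)$. On the other hand,
$P_1=(Q_1-Q_4)Q_2Q_3=15\,Q_2Q_3\ne0$.

The space $\mathcal{I}'(z)$ is the kernel of a matrix that is polynomial in $z$.
So for generic $z$
$$\dim\mathcal{I}(z)=\dim\mathcal{I}'(z)\le\dim\mathcal{I}'(z^0)
<\dim\mathcal{I}(z^0).\qedhere$$
\end{proof}

\begin{theo}\label{dep}
Let the Dynkin diagram of $\g$ contain a subdiagram of type $A_3$. Then the graded
character of the fusion product \eqref{ex} at $z^0$ differs from its graded
character at generic $z$. For some $\nu$ and all large $k$ the polynomial
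$K^{(k)}_{\nu,V}(q)$ depends on the evaluation parameters.
\end{theo}
\begin{proof}
For all $j$ and $\bc'$, the dimension of $\Phi_jB[\bc']$ is the rank of a matrix
that is polynomial in $z$. So its generic value is at least its value at $z^0$.
For $\Phi_6B[\bc]$ the inequality is strict, by Lemmas \ref{dual} and \ref{jump}.
By Lemma \ref{ab}, the weight $\lambda-\be$ part of $F_{D(\bc)+6}B$ has smaller
dimension at $z^0$ than at generic $z$. By Lemma \ref{ind}, up to depth $\be$
$$\ch\,\gr B=\ch\,V\cdot\prod_{\ga>0}\prod_{j=0}^{d_\ga-1}(1-q^je^{-\ga}),$$
and the product does not depend on $z$. Hence $\ch\,V$ depends on $z$, and so does
some $K_{\nu,V}(q)$. For large $k$ it is equal to $K^{(k)}_{\nu,V}(q)$.
\end{proof}

\section{Nonvanishing of the higher homology}
In this section, $\g=\msl_N$ with $N\ge5$, and $\ell=2N-3$. Consider the roots
$$\ga_1=14,\quad\ga_2=15,\quad\ga_3=35,\quad\ga_4=34,$$
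and put
$$\be^0=\ell\sum\ga_e=\ell(2\al_1+2\al_2+4\al_3+2\al_4),\qquad\be=\be^0+\al_2 .$$
We take $n=4$ main factors, with all $\ell_i=\ell$ and a large integer $\kappa$.
$$
\begin{array}{c|c|c|c}
i&\lambda_i&I_i&R_i\\ \hline
1&\ell\om_1&\emptyset&12,\ 13,\ 14,\ 15\\
2&\ell\om_4&\emptyset&15,\ 25,\ 35,\ 45\\
3&\kappa\om_2+\ell\om_3&\{2\}&34,\ 35\\
4&\ell\om_3+2\ell\om_4&\{4\}&14,\ 24,\ 34
\end{array}
$$
We add $n'=3\,\hgt\be$ auxiliary factors of weight $4\ell(\om_1+\om_3+\om_4)$ with
$I=\{1,3,4\}$. The evaluation parameters are arbitrary, and we may assume that
$z_3=0$. For large $\kappa$ the maximum of the $(\lambda_i,\theta)$ is
$k_0=\kappa+\ell$.

Let $\un\subset\n$ be the abelian subalgebra spanned by the $f_\ga$ with $\ga$
involving $\al_2$. Let $\lv$ be the Levi subalgebra without the node $2$, and
$\p=\lv\oplus\un$. The space $\overline V=V/\un V$ is a module over
$\lv\oplus(\un\T t)$.

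\subsection{A vector killed by $f_2\T t$}
\begin{lem}\label{kill}
$\overline V$ contains a nonzero vector that is killed by $f_2\T t$ and on which
$\al_2^\vee$ acts by $\kappa+2\ell$.
\end{lem}
\begin{proof}
Let $\bc$ be equal to $\ell$ on $\ga_1,\ldots,\ga_4$ and to $0$ elsewhere. The
root $\ga_e$ lies only in $R_e$ and $R_{e-1}$. Take a nonzero monomial in
$B[\bc]$, and let $i_e$ be the exponent of $x_{\ga_e,e}$ in it. The factor $e$
gives the condition $i_e+\ell-i_{e+1}\le\ell$, so all $i_e$ are equal. Thus
$B[\bc]$ has the basis
$$b_i=\prod_ex_{\ga_e,e}^{\,i}\,x_{\ga_e,e-1}^{\,\ell-i},\qquad0\le i\le\ell .$$
Fix $e$, and write $x=x_{\ga_e,e}$ and $x'=x_{\ga_e,e-1}$. The products of $\ell$
elements $X_{\ga_e,l}$ with sum of indices at most $j$ span the same space as
\begin{equation}\label{bin}
x^l(x+x')^{\ell-l}=\sum_i\binom{\ell}{i}
\frac{i(i-1)\cdots(i-l+1)}{\ell(\ell-1)\cdots(\ell-l+1)}\,x^ix'^{\,\ell-i},
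\qquad l\le\min(j,\ell).
\end{equation}
Therefore
$$\Phi_jB[\bc]=\Bigl\{\sum_i\binom{\ell}{i}^4Q(i)\,b_i:\ Q\in\C[i],\
\deg Q\le j\Bigr\}.$$
Choose $b\in B[\bc]=\Phi_\ell B[\bc]$ outside $\Phi_{\ell-1}B[\bc]$. By Lemma
\ref{ab} it gives a nonzero class $\bar b\in\gr B$ of degree $D(\bc)+\ell$.

We have $Z_{\al_2}=t$, so $f_2\T t\in\n_Z$. This element acts on $B$ by a
derivation. It maps $B[\bc]$ to $B[\bc']\oplus B[\bc'']$, where $\bc'$ is obtained
from $\bc$ by replacing one root $34$ with $24$, and $\bc''$ by replacing one root
$35$ with $25$. Because of the third factor,
$D(\bc')=D(\bc'')=D(\bc)+1$.

The root $24$ lies only in $R_4$, and $25$ only in $R_2$. A nonzero monomial in
$B[\bc']$ or $B[\bc'']$ has degree exactly $\ell$ in each of the four factors. So
it is determined by the exponent $i$ of $x_{\ga_1,1}$, where $1\le i\le\ell$ for
$\bc'$ and $0\le i\le\ell-1$ for $\bc''$. Thus both spaces have dimension $\ell$.
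Multiply the elements \eqref{bin} for $e=1$ and $l=0,\ldots,\ell-1$ by the
required powers of the other $X_{\ga,0}$. The coefficient of the $i$-th monomial
is a nonzero number independent of $l$, times a polynomial in $i$ of degree $l$.
So these $\ell$ products form a basis, and $\Phi_{\ell-1}$ is the whole space in
both cases. By Lemma \ref{ab},
$$(f_2\T t)\,b\in F_{D(\bc)+\ell}B,\qquad\text{that is,}\quad(f_2\T t)\,\bar b=0 .$$

For $f_\ga\in\un$ we have $d_\ga\ge1$. So in Lemma \ref{ind} we may place the
basis of $\un$ first in the order. Then up to depth $\be$ the space $\un V$ is
spanned by the monomials that begin with an element of $\un$, applied to $\gr B$.
Hence the image of $\bar b$ in $\overline V$ is nonzero. Finally,
$(\lambda-\be^0)(\al_2^\vee)=\kappa+2\ell$.
\end{proof}

\subsection{Reduction to the Grassmannian}
Let $\overline V_k$ be the $\p$-module $\overline V$ on which $x\in\un$ acts as
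$x\T t$ and the action of $\lv$ is twisted by the character $-k\om_2$. Let $\cE_k$
be the homogeneous bundle with fibre $\overline V_k^{\,*}$ on the Grassmannian
$\mathbb{G}=SL_N/\mathcal{P}$, where $\mathrm{Lie}\,\mathcal{P}=\p$. Then
$\dim\mathbb{G}=\ell-1$, and $\cE_{k+1}=\cE_k\T\mathcal{O}(1)$ for the Pl\"ucker
bundle $\mathcal{O}(1)$.

\begin{lem}\label{red}
Let $\kappa$ be large enough and $k_0\le k\le k_0+\ell$. If
$H^p(\mathbb{G},\cE_k)\ne0$, then $H_p^{(k)}(V,\nu)\ne0$ for some $\nu\in P_k$.
\end{lem}
\begin{proof}
Below, ``bounded'' means bounded independently of $\kappa$ and of the evaluation
parameters. As a $\g$-module, $V$ embeds into the tensor product of
$\pi_{\kappa\om_2}$ and a fixed module. So $\xi-\kappa\om_2$ is bounded for
$\pi_\xi\subset V$, and the weights of $\overline V_k$ are bounded. By Bott's
theorem \cite{Bo}, the multiplicity of $\pi_\eta^*$ in $H^p(\mathbb{G},\cE_k)$ is
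the dimension of $H_p(\p,\lv;\overline V_k\T\pi_\eta^*)$, and only bounded $\eta$
occur. Fix $\eta$ for which this space is nonzero.

Let $\mathfrak{s}\subset\widehat\g$ be the subalgebra generated by all nodes of
the affine diagram except $2$, and let $W_{\mathfrak{s}}$ be its Weyl group. There
is an isomorphism $\g\to\mathfrak{s}$ that fixes the root vectors of $\lv$, sends
$x\in\un$ to $x\T t$, and sends $h\in\h$ to $h-\om_2(h)K$, where $K$ is the
central element. Regard $\pi_\eta$ as an $\mathfrak{s}$-module and set $K=k$. Its
highest weight has finite part $\nu$ with $\nu-k\om_2$ bounded. This weight is
dominant at all affine nodes except possibly $2$, and at the node $2$ as well
because $\kappa$ is large. So $\nu\in P_k$.

In the resolution \eqref{BGG} take the subspaces $M_p^0$ whose weights differ from
the lowest weight of $L^*_{\nu,k}$ by a combination of affine simple roots other
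than $\al_2$. They are killed by $\un$. As modules over $\lv\oplus(\un\T t)$ they
form a resolution of $\pi_\eta^*\T\C_{-k\om_2}$, and
$$M_p^0=\bigoplus_{w\in W^0\cap W_{\mathfrak{s}},\ l(w)=p}
U(\un\T t)\T(\pi_{w\cdot\nu}^*)^{\un}.$$
So the complex $(\overline V\T M_p^0)_{\lv\oplus(\un\T t)}$ computes
$H_*(\p,\lv;\overline V_k\T\pi_\eta^*)$. The inclusion $M_p^0\subset M_p$ maps it
to the complex \eqref{cx}. On the summand $w$, with $\xi=w\cdot\nu$, this is the
isomorphism
$$(V/\un V\T(\pi_\xi^*)^\un)_\lv\to(V\T\pi_\xi^*)_\g .$$

It remains to show that the summands of \eqref{cx} with $w\notin W_{\mathfrak{s}}$
vanish. Suppose that $\pi_{w\cdot\nu}\subset V$. Then both $(\nu+\rho)/(k+N)$ and
its image $(w\cdot\nu+\rho)/(k+N)$ under $w$ are at distance $O(1/\kappa)$ from
the vertex $\om_2$ of the fundamental alcove. The affine Weyl group acts
discretely by isometries, so for large $\kappa$ the element $w$ fixes this vertex.
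This means that $w\in W_{\mathfrak{s}}$.
\end{proof}

\begin{theo}\label{nonvan}
Let $\g=\msl_N$, $N\ge5$, and let $V$ be the fusion product of irreducible modules
defined above, with $\kappa$ large enough. For every choice of the evaluation
parameters there are $k\ge\max(\lambda_i,\theta)$, $\nu\in P_k$ and $p>0$ such
that $H_p^{(k)}(V,\nu)\ne0$.
\end{theo}
\begin{proof}
Suppose the contrary, and put $k_1=k_0+\ell-1$. By Lemma \ref{red},
$$H^p(\mathbb{G},\cE_{k_1}\T\mathcal{O}(-p))=0,\qquad1\le p\le\dim\mathbb{G}.$$
By Mumford's theorem on regularity \cite[Section 1.8]{La}, $\cE_{k_1}$ is
generated by global sections. Therefore $\overline V_{k_1}$ is a $\p$-submodule of
the finite-dimensional $\g$-module $H^0(\mathbb{G},\cE_{k_1})^*$. In this module
the vector of Lemma \ref{kill} is killed by $f_2$, and $\al_2^\vee$ acts on it by
$\kappa+2\ell-k_1=1$. But in a finite-dimensional $\msl_2$-module the lowering
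operator is injective on vectors of positive weight. This contradiction proves the
theorem.
\end{proof}

\begin{thebibliography}{FJKLM}

\bibitem[AK]{AK} E.~Ardonne, R.~Kedem, \emph{Fusion products of
Kirillov--Reshetikhin modules and fermionic multiplicity formulas}, J. Algebra 308
(2007), 270--294.

\bibitem[Bo]{Bo} R.~Bott, \emph{Homogeneous vector bundles}, Ann. of Math. 66
(1957), 203--248.

\bibitem[CM]{CM} V.~Chari, A.~Moura, \emph{The restricted Kirillov--Reshetikhin
modules for the current and twisted current algebras}, arXiv:math/0507584.

\bibitem[DK]{DK} P.~Di Francesco, R.~Kedem, \emph{Proof of the combinatorial
Kirillov--Reshetikhin conjecture}, arXiv:0710.4415.

\bibitem[DFF]{DFF} I.~Dumanski, E.~Feigin, M.~Finkelberg, \emph{Beilinson--Drinfeld
Schubert varieties and global Demazure modules}, Forum Math. Sigma 9 (2021).

\bibitem[FF]{FF} B.~Feigin, E.~Feigin, \emph{Homological realization of restricted
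Kostka polynomials}, arXiv:math/0503058.

\bibitem[FF2]{FF2} B.~Feigin, E.~Feigin, \emph{Schubert varieties and the fusion
products}, Publ. Res. Inst. Math. Sci. 40 (2004).

\bibitem[FJKLM]{FJKLM} B.~Feigin, M.~Jimbo, R.~Kedem, S.~Loktev, T.~Miwa,
\emph{Spaces of coinvariants and fusion product I. From equivalence theorem to
Kostka polynomials}, arXiv:math/0205324.

\bibitem[FL]{FL} B.~Feigin, S.~Loktev, \emph{On generalized Kostka polynomials and
quantum Verlinde rule}, arXiv:math/9812093.

\bibitem[Fo]{Fo} G.~Fourier, \emph{New homogeneous ideals for current algebras:
filtrations, fusion products and Pieri rules}, arXiv:1403.4758.

\bibitem[GL]{GL} H.~Garland, J.~Lepowsky, \emph{Lie algebra homology and the
Macdonald--Kac formulas}, Invent. Math. 34 (1976), 37--76.

\bibitem[Ka]{Ka} S.~Kato, \emph{Higher level BGG reciprocity for current algebras},
arXiv:2207.07447.

\bibitem[KL]{KL} S.~Kato, S.~Loktev, \emph{A Weyl module stratification of
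integrable representations}, arXiv:1712.03508.

\bibitem[KMM]{KMM} Y.~Kawamata, K.~Matsuda, K.~Matsuki, \emph{Introduction to the
minimal model problem}, Adv. Stud. Pure Math. 10 (1987), 283--360.

\bibitem[KhM]{KhM} A.~Khoroshkin, Ie.~Makedonskyi, \emph{On fusion product and
$N!/k$-conjecture}, arXiv:2610.07461.

\bibitem[KSS]{KSS} A.~N.~Kirillov, A.~Schilling, M.~Shimozono, \emph{A bijection
between Littlewood--Richardson tableaux and rigged configurations}, Selecta Math. 8
(2002), 67--135.

\bibitem[KoM]{KoM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic
varieties}, Cambridge University Press, 1998.

\bibitem[Ku]{Ku} S.~Kumar, \emph{Kac--Moody groups, their flag varieties and
representation theory}, Birkh\"auser, 2002.

\bibitem[La]{La} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I},
Springer, 2004.

\bibitem[Le]{Le} C.-h.~Lee, \emph{Positivity and periodicity of $Q$-systems in the
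WZW fusion ring}, Adv. Math. 311 (2017).

\bibitem[Na]{Na} K.~Naoi, \emph{Fusion products of Kirillov--Reshetikhin modules
and the $X=M$ conjecture}, arXiv:1109.2450.

\bibitem[SS]{SS} A.~Schilling, M.~Shimozono, \emph{Bosonic formula for
level-restricted paths}, arXiv:math/9812106.

\bibitem[SW]{SW} A.~Schilling, S.~O.~Warnaar, \emph{Inhomogeneous lattice paths,
generalized Kostka polynomials and $A_{n-1}$ supernomials}, Comm. Math. Phys. 202
(1999), 359--401.

\bibitem[Te]{Te} C.~Teleman, \emph{Lie algebra cohomology and the fusion rules},
Comm. Math. Phys. 173 (1995), 265--311.

\bibitem[Zh]{Zh} X.~Zhu, \emph{An introduction to affine Grassmannians and the
geometric Satake equivalence}, arXiv:1603.05593.

\end{thebibliography}
\end{document}
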